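\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rank-One Measures on the Circle]{A Short Proof for Non-Rigid Rank-One Measures on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each irrational $\al$ not of golden type, a theorem of Drillick, Espinosa-Dominguez, Jones-Baro, Leng, Mandelshtam and Silva provides an explicit, totally ergodic, rank-one model of the rotation by $\al$, usually of infinite measure, which is rigid exactly when $\al$ is well approximable. We give a short proof based on one telescoping sum and one computation of the eigenvalues. It shows that in the infinite case all probability preserving factors are weakly mixing, with no Diophantine hypothesis. We alter the construction where two consecutive continued fraction coefficients equal $1$, and we show that without this change total ergodicity can fail.
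\end{abstract}

\section{Introduction}

Irrational rotations are rank-one, by a theorem of del Junco \cite{dJ76b}. In \cite{dJ76a} he built, for suitable $\al$, an explicit cutting and stacking transformation with eigenvalue $e^{2\pi i\al}$. Giordano, Handelman and Munteanu \cite{GHM} later realized the rotation itself by cutting and stacking when the continued fraction coefficients of $\al$ satisfy $\sum 1/(a_ka_{k+1})<\infty$. Drillick, Espinosa-Dominguez, Jones-Baro, Leng, Mandelshtam and Silva \cite{DEJLMS} allowed del Junco's construction to have infinite measure. Their main theorem \cite[Theorem 3.1]{DEJLMS} describes its eigenfunction, factors and rigidity, and they use it to answer a question of Glasner and Weiss \cite{GlWe16}. Danilenko and Vieprik \cite{DaVi} then gave explicit constructions for all well approximable rotations. They also gave two infinite rank-one measures for every irrational rotation, one rigid and one of zero type. Those are different systems, and we know of no second proof of the theorem of \cite{DEJLMS}.

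In this paper we prove all the assertions of that theorem from two observations. The first is that a single estimate, \eqref{key}, shows both that the eigenfunction is injective and that its range is a null set when the measure is infinite. This replaces the case analysis of \cite[Section 8]{DEJLMS} and the lemmas on singular measures in \cite[Section 9]{DEJLMS}.

The second is that a level of a column returns to itself at many multiples of the height, and not only at the height itself. For an eigenvalue $e^{2\pi i\be}$, this forces the integers nearest to $q_k\be$ to obey the same recurrence as the denominators $q_k$ of $\al$. Hence $\be\in\bz\al+\bz$. This one argument replaces \cite[Sections 6 and 7]{DEJLMS}. It also applies to well approximable $\al$, for which the eigenvalues were left as an open question there.

The construction itself needs a correction. For $\al=[0;1,1,2,1,1,2,\dots]$, the transformation defined in \cite{DEJLMS} has $-1$ as an eigenvalue, so parts (3) and (4) of the theorem fail for it (Remark \ref{example}). We therefore make one extra cut for each pair of consecutive coefficients equal to $1$. If there is no such pair, our transformation is that of \cite{DEJLMS}.

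Several ingredients are not new. The columns and the eigenfunction come from \cite{dJ76a,DEJLMS}. So do, in the case of \cite{DEJLMS}, the plan of studying factors through the distribution of eigenfunctions and the use of the top spacers to rule out rigidity. Proving injectivity by comparing a tail sum with the gaps in an orbit segment is the criterion of \cite[Section 3]{DaVi}, where a version of Lemma \ref{small} for boundedly many cuts also appears. Arithmetic criteria for $\be\in\bz\al+\bz$ of the kind used in Theorem \ref{eigen} are due to Larcher \cite{La88} and to Kraaikamp and Liardet \cite{KrLi91}. Skipping convergents at alternate coefficients $1$ is the classical process of singularization; see \cite{Kr91}. We use none of these results without proof, and quote only the textbook facts of the next section.

\section{Preliminaries}

We write $m$ for Lebesgue measure on $\br$ and $\|t\|$ for the distance from $t$ to the nearest integer.

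\subsection{Rank-One Transformations}
A \textbf{column} is a finite stack of disjoint intervals of equal length, its \textbf{levels}, numbered upward from $0$. We use the same symbol for a column and for the union of its levels. Given $C_n$, we form $C_{n+1}$ by cutting $C_n$ into $r_n\ge2$ subcolumns of equal width, stacking them from left to right, and placing $s_n$ new levels, called \textbf{spacers}, on top. Translating each level to the one above it defines a \textbf{rank-one} transformation $T$ of $\bigcup_n C_n$, which is invertible once a countable set is discarded. It preserves $m$ and is ergodic, and every set of finite measure can be approximated in measure by unions of levels; see \cite{Si08}.

We call $T$ \textbf{rigid} if there are times $t_j\to\infty$ such that $m(T^{t_j}A\triangle A)\to0$ whenever $m(A)<\infty$.

\subsection{Weak Mixing}
An \textbf{eigenfunction} with \textbf{eigenvalue} $\lambda$ is a nonzero $g\in L^\infty$ with $g\circ T=\lambda g$ a.e. Then $|\lambda|=1$. If $T$ is ergodic, $|g|$ is constant and $\lambda$ determines $g$ up to a scalar. A transformation is \textbf{weakly mixing} if it has only constant eigenfunctions, and \textbf{totally ergodic} if its nonzero powers are ergodic. An ergodic transformation is totally ergodic if and only if no root of unity other than $1$ is an eigenvalue.

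A \textbf{probability preserving factor} of $T$ is a probability preserving system $(Y,\eta,S)$ with a measurable map $\phi$ into $Y$ such that $\phi\circ T=S\circ\phi$ a.e.\ and $\phi_*m$ has the same null sets as $\eta$. We recall that Lebesgue measure is the only probability on the circle invariant under an irrational rotation.

\subsection{Diophantine Approximations}
Let $\al=[a_0;a_1,a_2,\dots]$ be irrational. It is \textbf{badly approximable} if $(a_k)$ is bounded and \textbf{well approximable} otherwise. It is of \textbf{golden type} if $a_k=1$ for all large $k$. We index the convergents as in \cite{DEJLMS}: $p_0=1$, $p_1=a_0$, $q_0=0$, $q_1=1$, and
\[
p_{k+1}=a_kp_k+p_{k-1},\qquad q_{k+1}=a_kq_k+q_{k-1}\qquad(k\ge1).
\]
Put $\zeta_k=|q_k\al-p_k|$. These numbers decrease to $0$, and for $k\geq1$ we have (see \cite{Kh64})
\begin{gather}
p_kq_{k-1}-p_{k-1}q_k=\pm1,\qquad p_k/q_k\to\al,\label{det}\\
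\zeta_{k-1}=a_k\zeta_k+\zeta_{k+1},\qquad \zeta_{k-1}\le 1/q_k,\label{zeta}\\
\|j\al\|\ge\zeta_{k-1}\quad\text{for integers $j$ with } 0<|j|<q_k.\label{best}
\end{gather}
By ergodicity of the Gauss map \cite[Chapter 3]{EiWa11}, for almost every $\al$ each finite block of positive integers occurs infinitely often in $(a_k)$.

\section{Survey of results}

The following is \cite[Theorem 3.1]{DEJLMS}, with parts (2), (3) and (4) strengthened. In particular, part (4) is stated there only for badly approximable $\al$.

\begin{thm}\label{main}
Let $\al$ be irrational and not of golden type. The rank-one transformation $T_\al$ of the Borel set $X_\al\subset\br$ constructed in Section \ref{construction} satisfies the following.
\begin{enumerate}
\item It has a bounded eigenfunction $f_\al$ with eigenvalue $e^{2\pi i\al}$, so it is not weakly mixing.
\item The function $f_\al$ is injective.
\item It is totally ergodic. In fact its eigenvalues are exactly $e^{2\pi iu\al}$, $u\in\bz$.
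\item If $m(X_\al)=\infty$, then all its probability preserving factors are weakly mixing.
\item It is rigid if and only if $\al$ is well approximable.
\end{enumerate}
Furthermore, $m(X_\al)$ is finite for uncountably many $\al$. It is infinite, so that $T_\al$ is of type $II_\infty$, for almost every $\al$ and whenever $\al$ is badly approximable.
\end{thm}

Part (1) is proved in Section \ref{construction} and the claims about $m(X_\al)$ in Section \ref{measure}. Parts (3), (2), (4) and (5) occupy Sections \ref{eigenvalues}, \ref{injectivity}, \ref{factors} and \ref{rigidity}, in that order. By (1) and (2), $f_\al$ identifies $T_\al$ with the rotation by $\al$, equipped with the image of $m$. We now fix $\al$ and drop it from the notation.

\section{The construction}\label{construction}

\begin{defn}
An index $k\ge1$ is \textbf{idle} if $a_k=1$ and $k+1$ is not idle. Otherwise it is \textbf{active}.
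\end{defn}

Every $k$ with $a_k\ge2$ is active. There are infinitely many such $k$, so the rule decides every index by downward induction. Note that \emph{no two consecutive indices are idle}. Let $k_1<k_2<\cdots$ be the active indices, and set
\[
h_n=q_{k_n},\qquad r_n=\max(a_{k_n},2),\qquad s_n=h_{n+1}-r_nh_n,\qquad \delta_n=\zeta_{k_n-1}.
\]
We have $h_1=1$, since either $k_1=1$, or $k_1=2$ and $q_2=a_1=1$.

\begin{lemma}\label{param}
For every $n\ge1$,
\begin{enumerate}
\item[(a)] $s_n\ge q_{k_n-1}$, and hence $s_{n+1}\ge h_n$;
\item[(b)] $\sum_{j\ge n}(r_j-1)\|h_j\al\|<\delta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k_n$. If $a_k\ge2$, then $h_{n+1}\ge q_{k+1}$ and $\delta_{n+1}\le\zeta_k$, so by \eqref{zeta}
\[
s_n\ge q_{k-1},\qquad (r_n-1)\zeta_k=\zeta_{k-1}-\zeta_k-\zeta_{k+1}<\delta_n-\delta_{n+1}.
\]
If $a_k=1$, then $k+1$ is idle. Thus $a_{k+1}=1$, $k_{n+1}=k+2$ and $h_{n+1}=2q_k+q_{k-1}$, so
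\[
s_n=q_{k-1},\qquad (r_n-1)\zeta_k=\zeta_{k-1}-\zeta_{k+1}=\delta_n-\delta_{n+1}.
\]
This proves (a). For (b), use $\|h_n\al\|\le\zeta_k$ and telescope. The inequality is strict because the first case occurs infinitely often.
\end{proof}

Start with the one-level column $C_1=[0,1)$ and cut and stack with the parameters $r_n$ and $s_n$, taking the spacers from the unused part of $\br$. Then $C_n$ has height $h_n$ and width $1/(r_1\cdots r_{n-1})$. Let $T$ be the resulting transformation and $X$ its domain.

For $x\in C_n$, let $\ell_n(x)$ be the number of the level of $C_n$ that contains $x$. Then
\[
\ell_{n+1}(x)=\ell_n(x)+d_n(x)h_n\quad\text{for some integer } 0\le d_n(x)\le r_n-1 .
\]
By Lemma \ref{param}(b), the limit
\[
F(x)=\lim_{n\to\infty}\ell_n(x)\al
\]
exists in $\br/\bz$. Since $|d_j(x)-d_j(y)|\le r_j-1$, the same lemma gives
\begin{equation}\label{key}
\big\|F(x)-F(y)-(\ell_n(x)-\ell_n(y))\al\big\|<\delta_n\qquad\text{for all }x,y\in C_n.
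\end{equation}
For each $x$ we have $\ell_n(Tx)=\ell_n(x)+1$ when $n$ is large, so $F\circ T=F+\al$. Hence $f=e^{2\pi iF}$ is an eigenfunction with eigenvalue $e^{2\pi i\al}$, which is part (1).

Finally, let $0\le j\le r_n$. The map $T^{jh_n}$ carries each of the first $r_n-j$ pieces of a level of $C_n$ to a piece of the same level. So, for any union $U$ of levels of $C_n$,
\begin{equation}\label{return}
m(U\cap T^{-jh_n}U)\ge(1-j/r_n)\,m(U).
\end{equation}

\begin{rem}\label{example}
In \cite{DEJLMS} there is a column of height $q_k$ for every $k$, and it is cut into $a_k$ pieces, so it is not cut at all when $a_k=1$. Take $\al=[0;1,1,2,1,1,2,\dots]$, which is badly approximable, is not of golden type, and gives infinite measure. Cuts then occur only when $3\mid k$. The sequence $(q_k)_{k\ge0}=(0,1,1,2,5,7,12,\dots)$ has period $3$ modulo $2$, so $q_k$ is even at every cut. The parity of the level of a point is therefore the same in all columns that contain it, and the transformation reverses this parity. So its square is not ergodic, and the flip of two points is a probability preserving factor. The gap is in the proof of \cite[Lemma 6.1]{DEJLMS}, which needs \eqref{return} at time $q_k$ even when $a_k=1$. For this $\al$ our heights are $1,2,5,12,31,\dots$, and every column is cut in two.
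\end{rem}

\section{Measure of $X_\al$}\label{measure}

\begin{thm}
If $\sum_k 1/(a_{k-1}a_k)$ converges, where $k\geq 2$, then $m(X)<\infty$. If $(a_k)$ is bounded, or if $a_{k-1}=a_k=2$ for infinitely many $k$, then $m(X)=\infty$.
\end{thm}

\begin{proof}
For $k\ge2$ we have $a_{k-1}\le q_k/q_{k-1}\le a_{k-1}+1$. The lower bound gives $q_{k+1}/q_k\le a_k+1/a_{k-1}$, while $q_2=a_1$. As $a_k=1$ at idle indices,
\[
m(C_n)=\frac{h_n}{r_1\cdots r_{n-1}}\le\frac{q_{k_n}}{a_1\cdots a_{k_n-1}}\le\prod_{k\ge2}\Big(1+\frac1{a_{k-1}a_k}\Big),
\]
which proves the first claim. The upper bound and Lemma \ref{param}(a) give, for $n\ge2$,
\[
\frac{m(C_{n+1})}{m(C_n)}=1+\frac{s_n}{r_nh_n}\ge1+\frac1{r_n(a_{k_n-1}+1)}.
\]
Under either hypothesis of the second claim, this exceeds a fixed constant greater than $1$ for infinitely many $n$.
\end{proof}

Each of the uncountably many strictly increasing sequences $(a_k)$ thus gives finite measure. Almost every $\al$ contains the block $2,2$ infinitely often, and so gives infinite measure.

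\section{Eigenvalues and Total Ergodicity}\label{eigenvalues}

\begin{lemma}\label{small}
If $e^{2\pi i\be}$ is an eigenvalue of $T$, then $r_n\|h_n\be\|\to0$.
\end{lemma}

\begin{proof}
Write the eigenfunction as $e^{2\pi iG}$, where $G\colon X\to\br/\bz$ and $G\circ T=G+\be$ a.e. Let $0<\eps<1/4$, and choose an arc of length $\eps$ whose preimage $A$ under $G$ has positive measure. By Lebesgue's density theorem, for all large $n$ the level $I$ of $C_n$ containing a fixed density point of $A$ satisfies $m(I\setminus A)<m(I)/4$. For such $n$ and for integers $0\le j\le r_n/2$, \eqref{return} gives
\[
m(A\cap T^{-jh_n}A)\ge m(I\cap T^{-jh_n}I)-2m(I\setminus A)>0,
\]
and therefore $\|jh_n\be\|\le\eps$.

Put $\tau=\|h_n\be\|$. The numbers $0,\tau,2\tau,\dots,\lfloor r_n/2\rfloor\tau$ all lie within $\eps$ of an integer. Since $r_n\ge2$, the list includes $\tau$, so $\tau\le\eps$. Steps of this size cannot jump over the interval $(\eps,1-\eps)$. Hence $\lfloor r_n/2\rfloor\tau\le\eps$, and $r_n\tau\le3\eps$.
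\end{proof}

\begin{thm}\label{eigen}
Every eigenfunction of $T$ is a scalar multiple of $f^u$ for some $u\in\bz$. In particular, $T$ is totally ergodic.
\end{thm}

\begin{proof}
Let $e^{2\pi i\be}$ be an eigenvalue. By Lemma \ref{small}, $a_k\|q_k\be\|\to0$ along the active indices. If $k\geq2$ is idle, then $a_k=1$ and $q_k=q_{k+1}-q_{k-1}$, where $k-1$ and $k+1$ are active. So $a_k\|q_k\be\|\to0$ along all indices.

Let $b_k$ be an integer nearest to $q_k\be$. There is $K$ such that, for $k\ge K$,
\[
|b_{k+1}-a_kb_k-b_{k-1}|\le\|q_{k+1}\be\|+a_k\|q_k\be\|+\|q_{k-1}\be\|<1,
\]
and so $b_{k+1}=a_kb_k+b_{k-1}$. By \eqref{det} there are integers $u,v$ with $b_k=up_k+vq_k$ for $k=K-1$ and $k=K$. The recurrence extends this identity to all $k\ge K$. Dividing by $q_k$ and letting $k\to\infty$ yields $\be=u\al+v$.

By ergodicity, the eigenfunction is a multiple of $f^u$. As $\al$ is irrational, $e^{2\pi iu\al}$ is a root of unity only when $u=0$.
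\end{proof}

\section{Injectivity of the Eigenfunction}\label{injectivity}

\begin{thm}
The eigenfunction $f$ is injective.
\end{thm}

\begin{proof}
The widths of the columns tend to $0$, so distinct points $x,y$ lie in different levels of some $C_n$. Then $0<|\ell_n(x)-\ell_n(y)|<q_{k_n}$, and \eqref{best} gives $\|(\ell_n(x)-\ell_n(y))\al\|\ge\delta_n$. By \eqref{key}, $F(x)\ne F(y)$.
\end{proof}

\section{Probability Preserving Factors}\label{factors}

\begin{lemma}\label{null}
If $m(X)=\infty$, then $f(X)$ is a Lebesgue null subset of the circle.
\end{lemma}

\begin{proof}
For $j\le n$, the set $C_j$ consists of $h_n\,m(C_j)/m(C_n)$ levels of $C_n$. By \eqref{key} and \eqref{zeta}, $F$ maps each of them into an arc of length at most $2\delta_n\le2/h_n$. So $F(C_j)$ has outer measure at most $2m(C_j)/m(C_n)$, which tends to $0$ as $n\to\infty$. Now take the union over $j$.
\end{proof}

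\begin{thm}
If $m(X)=\infty$, then any probability preserving factor $(Y,\eta,S)$ of $T$ is weakly mixing.
\end{thm}

\begin{proof}
Let $\phi$ be the factor map and $g$ an eigenfunction of $S$. Then $g\circ\phi$ is an eigenfunction of $T$. By Theorem \ref{eigen} we may rescale $g$ so that $g\circ\phi=f^u$ a.e.

Suppose $u\ne0$. Then $g_*\eta$ is a probability on the circle invariant under the irrational rotation by $u\al$, so it is Lebesgue measure. However, $z\mapsto z^u$ is Lipschitz on the circle, so by Lemma \ref{null} the values of $f^u$ lie in a Borel set $N$ of Lebesgue measure zero. Since $\eta$ is equivalent to $\phi_*m$, we get $g_*\eta(N)=1$, a contradiction. Hence $u=0$ and $g$ is constant.
\end{proof}

\section{Rigidity}\label{rigidity}

\begin{thm}
The transformation $T$ is rigid if and only if $(a_k)$ is unbounded.
\end{thm}

\begin{proof}
Since $a_k=1$ at idle indices, $(a_k)$ is bounded exactly when $(r_n)$ is.

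Suppose $r_n\to\infty$ along a subsequence. A union $U$ of levels of one column is a union of levels of every later column, so \eqref{return} gives $m(T^{h_n}U\triangle U)\le2m(U)/r_n\to0$ along the subsequence. Such sets approximate all sets of finite measure, so $T$ is rigid.

Suppose instead that $r_n\le M$ for all $n$. Given $t\ge1$, choose $n$ with $h_n\le t<h_{n+1}$. The column $C_{n+3}$ contains $r_nr_{n+1}r_{n+2}$ copies of $C_n$, each holding an equal share of $C_1$. Let $D$ be the highest copy. The levels above $D$ are spacers disjoint from $C_1$, and by Lemma \ref{param}(a) there are at least $s_{n+2}\ge h_{n+1}>t$ of them. As $D$ has height $h_n\le t$, the set $T^tD$ lies entirely in these spacers. Therefore
\[
m(T^tC_1\setminus C_1)\ge m(D\cap C_1)\ge M^{-3}\qquad\text{for every }t\ge1,
\]
and $T$ is not rigid.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Observations}
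The unmodified transformation of \cite{DEJLMS} arises from Section \ref{construction} by declaring $k$ active only when $a_k\ge2$, and starting with a column of height $h_1$ and width $1$. This agrees with our definition when no two consecutive coefficients equal $1$. In general Lemma \ref{param} still holds for it, since only the first case of the proof occurs. After that lemma, the extra cuts are used only in the first paragraph of the proof of Theorem \ref{eigen}. So the arguments above also prove parts (1), (2), (5) and the claims about the measure for the unmodified transformation, for every $\al$ not of golden type. Lemma \ref{small} and the argument of Remark \ref{example} show that it is totally ergodic if and only if no prime divides $q_k$ for all large $k$ with $a_k\ge2$.

\end{document}
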